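\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_\tau}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}

\begin{document}
\title{A short energy proof of enhanced decay in the Euler-Poisson-Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Choi, Tang and Zou on global existence and temporal decay for the isothermal Euler-Poisson system coupled by a drag force to the incompressible Navier-Stokes equations in $\R^3$. The proof rests on one $H^3$ energy estimate, carried out at the parabolic length scale $\sqrt t$ after separating the potential and solenoidal parts of the velocity. It needs no Green function and no separate argument for the highest derivatives. It also gives a stronger result: the density converges to equilibrium in $L^2$ at the rate $(1+t)^{-13/4}$ instead of $(1+t)^{-11/4}$, and the $L^1$ norm of the initial velocities need not be small. Lower bounds for the velocities and exponential decay for the damped Euler-Poisson system follow as short complements.
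\end{abstract}
\textbf{2020 MR Subject Classification:}\ 35B40, 35B65, 76N10

\tableofcontents

\section{Introduction}
This paper concerns the Euler-Poisson-Navier-Stokes (EP-NS) system, in which a charged isothermal gas exchanges momentum with a viscous incompressible fluid:
\begin{equation}\label{EPNS}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad (x,t)\in\R^3\times\R_+,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla\rho=-\rho(u-v)-\rho\nabla U,\\
&-\Delta U=\rho-1,\\
&\partial_tv+v\cdot\nabla v+\nabla P=\Delta v+\rho(u-v),\qquad \dv v=0.
\end{aligned}\right.
\end{equation}
The gas has density $\rho>0$ and velocity $u$, and generates the potential $U$. The surrounding fluid has velocity $v$ and pressure $P$. We prescribe data $(\rho_0,u_0,v_0)$ close to the state $(1,0,0)$, which is also the state at spatial infinity. Drag couplings of this kind come from the modeling of sprays and aerosols; see \cite{Des,Wil}.

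\paragraph{Related Literature and Objective}
On the torus, Choi and Jung derived \eqref{EPNS} from a kinetic-fluid model \cite{CJ23} and proved exponential relaxation \cite{CJ21}. In the whole space, algebraic decay for Euler-Navier-Stokes systems without an electric field was obtained by Choi, Jung and Kim \cite{CJK}, Huang et al.\ \cite{HTWZ}, and Li and Shou \cite{LS}. Danchin \cite{Dan} recently treated the pressureless case by elementary time-weighted energy estimates. The effect of a Poisson coupling on decay was studied by Wang \cite{Wang} for the Navier-Stokes-Poisson equations and by Chen, Li and Zhong \cite{CLZ} for a kinetic-fluid model.

The closest work is that of Choi, Tang and Zou \cite{CTZ}. Their main theorem gives small global solutions of \eqref{EPNS} in $\R^3$, for which $\log\rho$, $u-v$ and $(u,v)$ decay in $L^2$ with exponents $\frac{11}4$, $\frac74$ and $\frac34$. Their proof, the only one we know, has four stages. These are a hierarchy of energy estimates, the computation of the Green function, Duhamel estimates for each unknown and each order of derivative, and a second, high-frequency energy argument for the third derivatives. We have two objectives.
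\begin{enumerate}[(i)]
\item {\bf A Single Estimate:} We derive global existence and all the decay rates from one energy computation, which treats the derivatives of orders $0$ to $3$ together.
\item {\bf Faster Decay of the Density:} We show that it is the electric field that decays with exponent $\frac{11}4$. The density is essentially its divergence and gains a further $\frac12$.
\end{enumerate}

The ingredients have a long history. Weighting the $k$-th order energy by $(1+t)^k$ goes back to Matsumura \cite{Mat}; see also \cite{KY,CSZ}. Cross terms that reveal hidden dissipation belong to the Shizuta-Kawashima theory \cite{SK}, and a version of ours is used in \cite[Section 6]{CTZ} for the damped Euler-Poisson system. We also use Kato's transport inequality \cite{Kato}, the cancellation behind the pressure estimate for ideal fluids \cite{Tem}, and Schonbek's Fourier splitting \cite{Sch}. The Hodge decomposition and the damped equation for the relative velocity both appear in \cite{CTZ}; for the latter see also \cite{CJK,LS}. The simplification comes from applying the Hodge decomposition to the \emph{nonlinear} system without losing a derivative, and from merging the time weights into one rescaled $H^3$ norm. No result of \cite{CTZ} is used.

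\paragraph{Notation}
Function spaces are over $\R^3$, and $\hat f$ is the unitary Fourier transform. We set $\|f\|_{H^k}=\|(1+|\xi|^2)^{k/2}\hat f\|_{L^2}$ and $\|f\|_{\dot H^{-1}}=\||\xi|^{-1}\hat f\|_{L^2}$. The tensor of all $k$-th derivatives is $\nabla^kf$, so that $\|\nabla^kf\|_{L^2}=\||\xi|^k\hat f\|_{L^2}$. Tuples are normed as vector-valued functions, and repeated indices are summed. We write $\QQ=\nabla\Delta^{-1}\dv$ for the projection onto gradients and $\PP=I-\QQ$ for the Leray projection. The letter $C$ denotes absolute constants, unless a dependence is indicated. We freely use that $\int_0^te^{-c(t-s)}(1+s)^{-a}\,ds\le C_{a,c}(1+t)^{-a}$ for $a,c>0$.

\paragraph{Outline of Paper}
Section \ref{sec:main} states the results. The main theorem is proved in Section \ref{sec:gwp} (existence) and Section \ref{sec:decay} (decay). Sections \ref{sec:lower} and \ref{sec:EP} contain the two complements and are not needed for the main theorem.

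\section{Main results}\label{sec:main}
As in \cite{CTZ}, we work with $n=\log\rho$, which turns \eqref{EPNS} into
\begin{equation}\label{main}
\left\{\begin{aligned}
&\partial_tn+u\cdot\nabla n+\dv u=0,\\
&\partial_tu+u\cdot\nabla u+\nabla n+u-v=-\nabla U,\qquad -\Delta U=e^n-1,\\
&\partial_tv+v\cdot\nabla v+\nabla P=\Delta v+e^n(u-v),\qquad \dv v=0,\\
&(n,u,v)|_{t=0}=(n_0,u_0,v_0).
\end{aligned}\right.
\end{equation}
As usual, $\nabla U$ and $\nabla P$ are taken in $L^2$. A solution is called classical if it is continuous in time with values in $H^3$, with $\partial_t(n,u)$ continuous in $H^2$ and $\partial_tv$ continuous in $H^1$.

\begin{thm}\label{thm1}
There is $\delta_0\in(0,1)$ with the following property. Let $n_0\in H^3\cap\dot H^{-1}$ and $u_0,v_0\in H^3$ satisfy $\dv v_0=0$ and
\[
\delta:=\|(n_0,u_0,v_0)\|_{H^3}+\|n_0\|_{\dot H^{-1}}\le\delta_0 .
\]
Then \eqref{main} has a unique global classical solution with $n\in L^\infty(\R_+;H^3\cap\dot H^{-1})$ and $u,v\in L^\infty(\R_+;H^3)$. For all $t\ge0$,
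\begin{equation}\label{energy}
\|(n,u,v)(t)\|_{H^3}^2+\|n(t)\|_{\dot H^{-1}}^2+\int_0^t\|(n,\nabla v,u-v)(s)\|_{H^3}^2\,ds\le C\delta^2 .
\end{equation}
If in addition $u_0,v_0\in L^1$, put $N=\delta+\|(u_0,v_0)\|_{L^1}$ and $N_*=N+N^2$. Then
\begin{align}
\|n(t)\|_{\dot H^{-1}}&\le CN_*(1+t)^{-\frac{11}4},\label{d1}\\
\|\nabla^kn(t)\|_{L^2}&\le CN_*(1+t)^{-\frac{13}4-\frac k2},&&k=0,1,2,\label{d2}\\
\|\nabla^3n(t)\|_{L^2}&\le CN_*(1+t)^{-\frac{17}4},\label{d3}\\
\|\nabla^k(u,v)(t)\|_{L^2}&\le CN(1+t)^{-\frac34-\frac k2},&&k=0,1,2,3,\label{d4}\\
\|\nabla^k(u-v)(t)\|_{L^2}&\le CN_*(1+t)^{-\frac74-\frac k2},&&k=0,1.\label{d5}
\end{align}
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.1]{CTZ}. That theorem assumes $\|(u_0,v_0)\|_{L^1}\le\delta_0$ for the decay estimates, in which case $N_*\le6\delta_0$. It has the smaller exponents $2$, $\frac{11}4+\frac k2$ and $\frac{15}4$ in \eqref{d1}, \eqref{d2} and \eqref{d3}. The neutrality condition $\int(e^{n_0}-1)\,dx=0$ imposed there is not needed here.
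\end{rem}

The velocity rates are attained whenever the gas has nonzero initial momentum.

\begin{thm}\label{thm2}
In Theorem \ref{thm1}, let $u_0,v_0\in L^1$ and $\int e^{n_0}u_0\,dx\ne0$. Then there is $c>0$, depending on the data, such that for large $t$
\begin{align*}
\min\{\|\nabla^ku(t)\|_{L^2},\|\nabla^kv(t)\|_{L^2}\}&\ge c(1+t)^{-\frac34-\frac k2},&&k=0,1,2,3,\\
\|\nabla^k(u-v)(t)\|_{L^2}&\ge c(1+t)^{-\frac74-\frac k2},&&k=0,1.
\end{align*}
\end{thm}

\begin{rem}\label{rem:zero}
In \cite[Theorem 2.2]{CTZ} these bounds are stated under the condition $\inf_{|\xi|<r_0}|\hat v_0+\widehat{\PP u_0}|>0$. We have changed the hypothesis because integrable data cannot satisfy that one. Indeed, $\hat v_0$ is continuous and $\xi\cdot\hat v_0=0$, so $\hat v_0(0)=0$. Also, $\widehat{\PP u_0}(\xi)\to0$ as $\xi\to0$ along a line containing the real vector $\hat u_0(0)$.
\end{rem}

Finally, the same computation recovers \cite[Theorem 2.3]{CTZ} for the damped Euler-Poisson system
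\begin{equation}\label{EP}
\partial_tn+u\cdot\nabla n+\dv u=0,\quad \partial_tu+u\cdot\nabla u+\nabla n+u=-\nabla U,\quad -\Delta U=e^n-1 .
\end{equation}

\begin{thm}\label{thm3}
If $\delta:=\|(n_0,u_0)\|_{H^3}+\|n_0\|_{\dot H^{-1}}$ is small enough, then \eqref{EP} has a unique global classical solution with data $(n_0,u_0)$ that is bounded in $(H^3\cap\dot H^{-1})\times H^3$. It satisfies
\[
\|(n,u)(t)\|_{H^3}+\|n(t)\|_{\dot H^{-1}}\le C\delta e^{-t/4}.
\]
\end{thm}

\paragraph{Idea of Proof}
Put $E=\nabla U$, $q=\QQ u$ and $p=\PP u$. Since $v$ is solenoidal, the linearized system splits into a damped oscillator for $(n,E,q)$ and a symmetric dissipative system for $(p,v)$. In the nonlinear system, $n,E,q,p$ are all transported by $u$, up to remainders that lose no derivative. Each block therefore has its own $H^3$ energy, which we call $\cA$ and $\cB$.

We measure these energies with the Fourier weight $(1+\tau|\xi|^2)^3$, where $\tau=1+t/10$. The dissipation absorbs the growth of the weight, and by scaling the convective terms acquire the integrable factor $\tau^{-5/4}$. With $\cL=\cA+\cB$, the outcome is
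\[
\cL'+\text{dissipation}\le C\tau^{-\frac54}\cL,\qquad \cA'+\tfrac12\cA\le C\tau^{-\frac52}\cL^2 .
\]
The first inequality gives global existence and, by Fourier splitting, $\cL=O(\tau^{-3/2})$. The second then gives $\cA=O(\tau^{-11/2})$. The rates for the derivatives are read off from the weight.

\section{Global well-posedness for the EP-NS system}\label{sec:gwp}
For $\tau\ge1$ we give $H^3$ the inner product
\[
\ip fg=\sum_{k=0}^3\binom3k\tau^k\int\nabla^kf\cdot\nabla^kg\,dx,\qquad \|f\|_\tau^2=\int(1+\tau|\xi|^2)^3|\hat f|^2\,d\xi .
\]
For this inner product $\PP$ and $\QQ$ are orthogonal projections and $\partial_j$ is skew-symmetric. Moreover,
\begin{equation}\label{read}
\|f\|_{H^3}\le\|f\|_\tau,\qquad \|\nabla^kf\|_{L^2}\le\tau^{-\frac k2}\|f\|_\tau\quad(0\le k\le3).
\end{equation}
The following lemma collects the nonlinear estimates.

\begin{lem}\label{lem}
Let $\tau\ge1$ and $f,g,u,E\in H^3$, with $\curl E=0$. Then
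\begin{equation}\label{prod}
\|fg\|_\tau\le C\tau^{-\frac34}\|f\|_\tau\|g\|_\tau,\qquad
\|\nabla^k(f\nabla g)\|_{L^2}\le C\tau^{-\frac54-\frac k2}\|f\|_\tau\|g\|_\tau\quad(k\le2).
\end{equation}
If $f,g\in H^4$, then
\begin{equation}\label{transp}
|\ip{u\cdot\nabla f}{g}+\ip{f}{u\cdot\nabla g}|\le C\tau^{-\frac54}\|u\|_\tau\|f\|_\tau\|g\|_\tau .
\end{equation}
The fields $R_1=u\cdot\nabla\QQ u-\QQ(u\cdot\nabla u)$ and $R_2=u\cdot\nabla E-\QQ(u\dv E)$ belong to $H^3$, and
\begin{equation}\label{rem}
\|(R_1,R_2)\|_\tau\le C\tau^{-\frac54}\|(u,E)\|_\tau^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $\|f\|_\tau=\tau^{3/4}\|f(\sqrt\tau\,\cdot)\|_{H^3}$. Under this dilation each derivative contributes a factor $\tau^{-1/2}$, and $\QQ$ is unchanged. It is therefore enough to take $\tau=1$. Then \eqref{prod} holds because $H^3$ and $H^2$ are algebras.

For $k\le3$, the commutator $[\nabla^k,u\cdot\nabla]f$ is a sum of products $\nabla^au\,\nabla^bf$ with $a,b\ge1$ and $a+b\le4$. Either one factor is a first derivative, which lies in $L^\infty$, or $a=b=2$ and both factors lie in $L^4$. Hence
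\begin{equation}\label{comm}
\|[\nabla^k,u\cdot\nabla]f\|_{L^2}\le C\|u\|_{H^3}\|f\|_{H^3}.
\end{equation}
The remaining terms in \eqref{transp} are multiples of $\int u\cdot\nabla(\nabla^kf\cdot\nabla^kg)\,dx=-\int(\dv u)\nabla^kf\cdot\nabla^kg\,dx$, and \eqref{transp} follows.

Finally, let $q=\QQ u$ and $p=\PP u$. Since $\dv\QQ=\dv$, $\curl\QQ=0$, $\dv p=0$ and $\curl q=\curl E=0$, all second derivatives cancel in the divergence and curl of $R_1$ and $R_2$:
\begin{align*}
\dv R_1&=-\partial_iu_j\,\partial_jp_i,&\curl R_1&=\nabla u_j\times\partial_jq,\\
\dv R_2&=\partial_iu_j\,\partial_jE_i-\dv u\,\dv E,&\curl R_2&=\nabla u_j\times\partial_jE .
\end{align*}
Now \eqref{rem} follows from the identity $\|R\|_{H^3}^2=\|(R,\dv R,\curl R)\|_{H^2}^2$ and the algebra property of $H^2$.
\end{proof}

Summing the exponential series with the help of \eqref{prod}, we also get
\begin{equation}\label{exp}
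\|e^n-1-n\|_\tau\le C_r\tau^{-\frac34}\|n\|_\tau^2\qquad\text{if }\|n\|_\tau\le r .
\end{equation}

\subsection{Local well-posedness}
We take $E=\nabla U=\nabla(-\Delta)^{-1}(e^n-1)$ as an additional unknown. Suppose that $\|n\|_{H^3}\le r$. The embedding $L^{6/5}\subset\dot H^{-1}$ gives $\|e^n-1-n\|_{\dot H^{-1}}\le C_r\|n\|_{L^{12/5}}^2$. Together with \eqref{exp}, this yields
\begin{equation}\label{equiv}
C_r^{-1}\|(n,E)\|_{H^3}\le\|n\|_{H^3}+\|n\|_{\dot H^{-1}}\le C_r\|(n,E)\|_{H^3}.
\end{equation}
Since $\partial_te^n=-\dv(e^nu)$, the vector $W=(n,E,u,v)$ solves
\begin{equation}\label{ext}
\partial_tW=\cF(W):=\begin{pmatrix}-u\cdot\nabla n-\dv u\\ \QQ(e^nu)\\ -u\cdot\nabla u-\nabla n-E-u+v\\ \Delta v+\PP\big(e^n(u-v)-v\cdot\nabla v\big)\end{pmatrix}
\end{equation}
in the space $\cH=\{W\in H^3:\PP E=\QQ v=0\}$. Conversely, \eqref{ext} implies $\partial_t(\dv E+e^n)=0$, so it propagates the constraint
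\begin{equation}\label{gauss}
\dv E=1-e^n .
\end{equation}
Thus \eqref{main} is equivalent to \eqref{ext} with data satisfying \eqref{gauss}. The local theory is standard, and we include it for completeness.

\begin{prop}\label{local}
There is $T_0>0$ such that, for all data in $\cH$ of norm at most $\frac12$, system \eqref{ext} has a solution
\[
W\in L^\infty(0,T_0;\cH)\cap C([0,T_0];H^2),\qquad \nabla v\in L^2(0,T_0;H^3).
\]
For every $T>0$, solutions in $L^\infty(0,T;\cH)$ are determined by their data.
\end{prop}

\begin{proof}
On the ball of radius $r$ in $\cH$ we have $\|\cF(W)\|_{H^1}\le C_r$ and
\begin{align}
\langle\cF(W),W\rangle_{H^3}&\le C_r\|W\|_{H^3}^2-\|\nabla v\|_{H^3}^2\qquad(W\in H^5),\label{l1}\\
\langle\cF(W)-\cF(\widetilde W),W-\widetilde W\rangle_{L^2}&\le C_r\|W-\widetilde W\|_{L^2}^2 .\label{l2}
\end{align}
In both inequalities the contributions of $\dv u$ and $\nabla n$ cancel. The other terms in \eqref{l1} are bounded by \eqref{prod}, \eqref{transp} and \eqref{exp}. For \eqref{l2}, integrate the transport terms by parts and use $H^3\subset W^{1,\infty}$. Uniqueness follows from \eqref{l2}.

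Let $\Pi_j$ be the Fourier projection onto $\{|\xi|\le j\}$. Solve the ordinary differential equation $W_j'=\Pi_j\cF(W_j)$, $W_j(0)=\Pi_jW(0)$, in $\Pi_j\cH$. By \eqref{l1}, the $W_j$ stay in the unit ball on a fixed interval $[0,T_0]$, and $\nabla v_j$ is bounded in $L^2(0,T_0;H^3)$. For $l>j$ we have $\|(\Pi_l-\Pi_j)\cF(W_j)\|_{L^2}\le C/j$, so \eqref{l2} gives
\[
\frac d{dt}\|W_l-W_j\|_{L^2}^2\le C\|W_l-W_j\|_{L^2}^2+Cj^{-2}.
\]
Hence $W_j$ converges in $C([0,T_0];L^2)$ and, by interpolation, in $C([0,T_0];H^2)$. The limit is the required solution.
\end{proof}

\subsection{A priori estimates}
Let $q=\QQ u$, $p=\PP u$ and $D_t=\partial_t+u\cdot\nabla$. By \eqref{gauss}, $\QQ(e^nu)=q-\QQ(u\dv E)$. Applying $\QQ$ to the equation for $u$, and subtracting the result from that equation, we obtain
\begin{equation}\label{split}
\left\{\begin{aligned}
&D_tn=-\dv q,\\
&D_tE=q+R_2,\\
&D_tq=-q-\nabla n-E+R_1,\\
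&D_tp=v-p-R_1,\\
&\partial_tv=\Delta v+p-v+\PP\big((e^n-1)(u-v)-v\cdot\nabla v\big),
\end{aligned}\right.
\end{equation}
with $R_1,R_2$ as in Lemma \ref{lem}. From now on $\tau=1+t/10$, and
\begin{align*}
\cA&=\|(n,E,q)\|_\tau^2+\ip qE,&\cB&=\|(p,v)\|_\tau^2,\\
\cL&=\cA+\cB,&\cD&=\|p-v\|_\tau^2+\|\nabla v\|_\tau^2 .
\end{align*}
Since $u-v=q+(p-v)$ is an orthogonal sum, we have
\begin{equation}\label{size}
\|(n,E,q)\|_\tau^2\le2\cA,\qquad \tfrac12\|W\|_\tau^2\le\cL\le\tfrac32\|W\|_\tau^2,\qquad \|u-v\|_\tau^2\le2\cA+\cD .
\end{equation}
From $|\hat p|^2\le2|\hat p-\hat v|^2+2|\hat v|^2$ we also get the pointwise inequality
\begin{equation}\label{pt}
\min\{1,|\xi|^2\}\big(|\hat p|^2+|\hat v|^2\big)\le3\big(|\hat p-\hat v|^2+|\xi|^2|\hat v|^2\big).
\end{equation}

\begin{prop}\label{key}
Let $W$ be a solution of \eqref{ext}--\eqref{gauss} on $[0,T]$ with the regularity of Proposition \ref{local}. Then $\cA$ and $\cB$ are absolutely continuous. There is an absolute constant $\eta\in(0,\frac18]$ such that, if $\cL\le\eta$ on $[0,T]$, then almost everywhere
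\begin{align}
\cL'+\tfrac12\cA+\cD&\le C\tau^{-\frac54}\cL,\label{keyL}\\
\cA'+\tfrac12\cA&\le C\tau^{-\frac52}\cL^2 .\label{keyA}
\end{align}
\end{prop}

\begin{proof}
We first compute as if $W$ were smooth, and justify this at the end. Note that $\cL\le\frac18$ implies $\|W\|_\tau\le\frac12$.

\smallskip\noindent
$\bullet$ \emph{The weight.} The function $\omega=(1+\tau|\xi|^2)^3$ satisfies $0\le\partial_t\omega\le\frac3{10}\min\{1,|\xi|^2\}\,\omega$. The Fourier integrand of $\cA$ is nonnegative, so differentiating the weight contributes at most $\frac3{10}\cA$ to $\cA'$. By \eqref{pt}, it contributes at most $\frac9{10}\cD$ to $\cB'$.

\smallskip\noindent
$\bullet$ \emph{The potential block.} By \eqref{gauss}, $\ip E{\nabla n}=\ip{e^n-1}n$. Hence the linear terms on the right of \eqref{split} contribute to $\cA'$ exactly
\begin{align*}
&-2\ip n{\dv q}+\ip{2E+q}{q}-\ip{2q+E}{q+\nabla n+E}\\
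&\qquad=-\|q\|_\tau^2-\|E\|_\tau^2-\ip qE-\ip E{\nabla n}=-\cA-\ip{e^n-1-n}{n}.
\end{align*}
The last pairing is at most $C\cL^{1/2}\cA$ in absolute value, by \eqref{exp}. The transport terms are bounded by \eqref{transp}, with $(f,g)$ equal to $(n,n)$, $(E,E)$, $(q,q)$ and $(q,E)$. The remaining terms are $\ip{2q+E}{R_1}+\ip{2E+q}{R_2}$, and they are bounded by \eqref{rem}. Therefore
\begin{equation}\label{A}
\cA'+\tfrac7{10}\cA\le C\tau^{-\frac54}\cL\cA^{\frac12}+C\cL^{\frac12}\cA .
\end{equation}

\smallskip\noindent
$\bullet$ \emph{The solenoidal block.} The linear terms contribute to $\cB'$ exactly
\[
2\ip p{v-p}+2\ip v{\Delta v+p-v}=-2\cD .
\]
The terms $\ip p{u\cdot\nabla p}$, $\ip v{v\cdot\nabla v}$ and $\ip p{R_1}$ are bounded by $C\tau^{-5/4}\cL^{3/2}$, by \eqref{transp} and \eqref{rem}. The only other term is $2\ip v{(e^n-1)(u-v)}$. By \eqref{prod}, \eqref{exp} and \eqref{size}, it is at most $C\|v\|_\tau\|n\|_\tau\|u-v\|_\tau\le C\cL^{1/2}(\cA+\cD)$. Therefore
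\begin{equation}\label{B}
\cB'+\tfrac{11}{10}\cD\le C\tau^{-\frac54}\cL^{\frac32}+C\cL^{\frac12}(\cA+\cD).
\end{equation}
Choose $\eta$ so that $C\eta^{1/2}\le\frac1{10}$ in \eqref{A} and \eqref{B}. Their sum gives \eqref{keyL}, and Young's inequality in \eqref{A} gives \eqref{keyA}.

\smallskip\noindent
$\bullet$ \emph{Regularization.} Apply a standard spatial mollifier $J_\varepsilon$ to \eqref{gauss} and \eqref{split}. It commutes with $\nabla$, $\PP$, $\QQ$ and does not increase $\|\cdot\|_\tau$. The computation above thus applies to $J_\varepsilon W$, up to errors $[J_\varepsilon,a\cdot\nabla]f$, where $a\in\{u,v\}$ and $f\in H^3$ is one of the unknowns. Friedrichs' lemma \cite{Fri} states that, for Lipschitz $a$, the operators $[J_\varepsilon,a\cdot\nabla]$ are bounded on $L^2$ by $C\|\nabla a\|_{L^\infty}$ and tend strongly to zero. Since
\[
\nabla^k[J_\varepsilon,a\cdot\nabla]f=[J_\varepsilon,a\cdot\nabla]\nabla^kf+J_\varepsilon[\nabla^k,a\cdot\nabla]f-[\nabla^k,a\cdot\nabla]J_\varepsilon f,
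\]
it follows from \eqref{comm} that the errors are bounded in $H^3$ and tend to zero there. So the time-integrated inequalities pass to the limit. Without any smallness, the same computation bounds the absolute values of the derivatives of the mollified $\cA$ and $\cB$ by a multiple of $1+\|\nabla v\|_{H^3}^2\in L^1(0,T)$, uniformly in $\varepsilon$. This gives absolute continuity.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}: Global-in-time well-posedness}
By \eqref{equiv}, $\cL(0)\le C\delta^2$. The function $\tau^{-5/4}$ is integrable on $\R_+$. As long as $\cL\le\eta$, Gr\"onwall's lemma and \eqref{keyL} therefore give
\begin{equation}\label{global}
\cL(t)+\int_0^t(\cA+\cD)\,ds\le C_1\delta^2 ,
\end{equation}
with an absolute constant $C_1$. Take $C_1\delta_0^2<\eta$. Since $\cL$ is continuous, it never reaches $\eta$. In particular $\|W\|_{H^3}\le\frac12$, and Proposition \ref{local} extends the solution to all times. Estimate \eqref{energy} follows from \eqref{global}, \eqref{size}, \eqref{equiv} and \eqref{read}. Uniqueness is part of Proposition \ref{local}.

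Finally, $W$ is weakly continuous in $H^3$. The continuous function $\cL$ is the square of its norm, for an equivalent Hilbert norm that depends continuously on $t$. Hence $W\in C(\R_+;H^3)$, and \eqref{ext} shows that the solution is classical. \qed

\section{Large-time behavior for the EP-NS system}\label{sec:decay}
We now assume $u_0,v_0\in L^1$. Applying $\PP$ to the equation for $u$ and using \eqref{gauss}, we write the solenoidal block as
\begin{equation}\label{sol}
\left\{\begin{aligned}
&\partial_tp+p-v=F_1:=-\PP(u\cdot\nabla u),\\
&\partial_tv-\Delta v+v-p=F_2:=-\PP\big(v\cdot\nabla v+(u-v)\dv E\big).
\end{aligned}\right.
\end{equation}
Apart from $\PP$, every term of $F=(F_1,F_2)$ has the form $f\,\partial_jg$ with $f,g$ components of $W$. So \eqref{read} and \eqref{prod} give
\begin{equation}\label{F}
\|\hat F\|_{L^\infty}\le C\|W\|_{L^2}\|\nabla W\|_{L^2}\le C\tau^{-\frac12}\cL,\qquad
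\|\nabla^kF\|_{L^2}\le C\tau^{-\frac54-\frac k2}\cL\quad(k\le2).
\end{equation}

\subsection{Decay of the energy}
\begin{prop}\label{decay}
If $\delta_0$ is small enough, independently of $N$, then $\cL(t)\le CN^2\tau^{-3/2}$ for all $t\ge0$.
\end{prop}

\begin{proof}
Fix $T>0$ and let $M=\sup_{[0,T]}\tau^{3/4}\cL^{1/2}$, which is finite. By \eqref{global}, $\cL\le C\delta M\tau^{-3/4}$ on $[0,T]$. In Fourier variables, \eqref{sol} reads
\[
\partial_t\begin{pmatrix}\hat p\\ \hat v\end{pmatrix}+\begin{pmatrix}1&-1\\-1&1+|\xi|^2\end{pmatrix}\begin{pmatrix}\hat p\\ \hat v\end{pmatrix}=\hat F .
\]
The matrix is symmetric and nonnegative, so the homogeneous flow is a contraction. Hence, by \eqref{F}, for $t\le T$,
\[
\|(\hat p,\hat v)(t)\|_{L^\infty}\le CN+C\delta M\int_0^t\tau(s)^{-\frac54}\,ds\le K:=C(N+\delta M).
\]
Split the integral defining $\cB$ at $|\xi|^2=1/\tau$. Inside this ball the weight is at most $8$. Outside it, $1\le\tau\min\{1,|\xi|^2\}$, so \eqref{pt} applies. Thus
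\[
\cB\le3\tau\cD+CK^2\tau^{-\frac32}.
\]
Combining this with \eqref{keyL}, we find
\[
(\tau^2\cL)'=\tau^2\cL'+\tfrac15\tau(\cA+\cB)\le C\tau^{-\frac54}(\tau^2\cL)+CK^2\tau^{-\frac12}.
\]
Gr\"onwall's lemma gives $\tau^2\cL\le C(\delta^2+K^2\tau^{1/2})$ on $[0,T]$. This means $M\le C(N+\delta M)$. For small $\delta_0$ we conclude that $M\le CN$, uniformly in $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}: Large-time behavior estimates}
\noindent$\bullet$ \emph{The velocities.} Estimate \eqref{d4} follows at once from Proposition \ref{decay} and \eqref{read}.

\smallskip\noindent
$\bullet$ \emph{The density.} By \eqref{keyA} and Proposition \ref{decay}, $\cA'+\frac12\cA\le CN^4\tau^{-11/2}$. Since $\cA(0)\le C\delta^2$, we obtain
\begin{equation}\label{fast}
\|(n,E,q)\|_\tau\le CN_*\tau^{-\frac{11}4}.
\end{equation}
This gives \eqref{d1} by \eqref{equiv}, and \eqref{d3} by \eqref{read}. Next, \eqref{gauss} says that $n=-\dv E-(e^n-1-n)$. So for $k\le2$, by \eqref{read} and \eqref{exp},
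\[
\|\nabla^kn\|_{L^2}\le\tau^{-\frac{k+1}2}\|E\|_\tau+C\tau^{-\frac k2-\frac34}\|n\|_\tau^2\le C\tau^{-\frac{k+1}2}\|(n,E)\|_\tau .
\]
With \eqref{fast}, this is \eqref{d2}.

\smallskip\noindent
$\bullet$ \emph{The relative velocity.} Write $u-v=q+w$ with $w=p-v$. By \eqref{fast} and \eqref{read}, $q$ decays faster than \eqref{d5} requires. Subtracting the equations in \eqref{sol} gives
\begin{equation}\label{w}
\partial_tw+2w=-\Delta v+F_1-F_2 .
\end{equation}
For $k=0,1$, the $k$-th derivatives of the right-hand side are bounded in $L^2$ by $C\tau^{-1-k/2}\cL^{1/2}\le CN\tau^{-7/4-k/2}$. Here we used \eqref{read}, \eqref{F} and $\cL\le1$. Integrating \eqref{w} yields $\|\nabla^kw\|_{L^2}\le CN\tau^{-7/4-k/2}$. This proves \eqref{d5} and completes the proof of Theorem \ref{thm1}. \qed

\section{Optimality of the velocity decay rates}\label{sec:lower}
In this section constants may depend on the data. For $t\ge1$ let $S_t=\{t^{-1/2}\le|\xi|\le2t^{-1/2}\}$, and write $[f]_t=\|\hat f\|_{L^2(S_t)}$. Since $\|\nabla^kf\|_{L^2}\ge t^{-k/2}[f]_t$, it is enough to bound the solution from below on $S_t$.

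\subsection{Proof of Theorem \ref{thm2}}
Let $m=\PP(\rho u)+v$ and $z=m-2v=w+\PP((\rho-1)u)$. By \eqref{gauss} and $\curl E=0$, we have $\PP(\rho E)=-\PP\dv(E\otimes E)$. Adding the two momentum equations in \eqref{EPNS} therefore gives
\[
\partial_tm-\tfrac12\Delta m=-\tfrac12\Delta z-\PP\dv G,\qquad G=\rho u\otimes u+v\otimes v-E\otimes E .
\]
By Section \ref{sec:decay}, $\|z\|_{L^2}\le C\tau^{-7/4}$ and $\|G\|_{L^1}\le C\tau^{-3/2}$. Both bounds are integrable in time, so Duhamel's formula gives
\[
[m(t)-e^{t\Delta/2}m(0)]_t\le Ct^{-1}+Ct^{-\frac54}.
\]
Put $\mu=(2\pi)^{-3/2}\int e^{n_0}u_0\,dx\ne0$. As $\hat v_0(0)=0$ by Remark \ref{rem:zero}, we have $\hat m(0,\xi)=(I-\xi\otimes\xi/|\xi|^2)\mu+o(1)$ as $\xi\to0$. Hence $[e^{t\Delta/2}m(0)]_t\ge ct^{-3/4}$ for large $t$. Since $m-2v$ and $u-v$ are $O(t^{-7/4})$ in $L^2$, both $[v(t)]_t$ and $[u(t)]_t$ are at least $ct^{-3/4}$ for large $t$, with a smaller $c>0$.

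Next, by \eqref{w}, the field $y=w+\frac12\Delta v$ solves $\partial_ty+2y=F_1-F_2+\frac12\Delta\partial_tv$. From \eqref{sol} and \eqref{F} we have $\|F\|_{L^2}\le C\tau^{-11/4}$ and $\|\partial_tv\|_{L^2}\le C\tau^{-7/4}$. Thus
\[
[y(t)]_t\le Ce^{-2t}+C\int_0^te^{-2(t-s)}\Big((1+s)^{-\frac{11}4}+t^{-1}(1+s)^{-\frac74}\Big)ds\le Ct^{-\frac{11}4}.
\]
As $w=\PP(u-v)$, we conclude that for large $t$
\[
[(u-v)(t)]_t\ge[w(t)]_t\ge\tfrac1{2t}[v(t)]_t-Ct^{-\frac{11}4}\ge\tfrac c4\,t^{-\frac74}.
\]
This proves Theorem \ref{thm2}. \qed

\section{Exponential decay for the damped EP system}\label{sec:EP}
\subsection{Proof of Theorem \ref{thm3}}
In Section \ref{sec:gwp}, set $v=0$, delete its equation, and fix $\tau=1$. Proposition \ref{local} is unchanged, and now $\cD=\cB=\|p\|_{H^3}^2$. The weight no longer contributes, so \eqref{A} and \eqref{B} become
\[
\cA'+\cA\le C\cL^{\frac32},\qquad \cB'+2\cB\le C\cL^{\frac32}.
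\]
Hence $\cL'+\frac12\cL\le0$ as long as $\cL$ is small. The same continuation argument gives a global classical solution with $\cL(t)\le C\delta^2e^{-t/2}$, and \eqref{equiv} finishes the proof. \qed

\end{document}
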